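# A short proof of the commutant theorem for finite-branch multipliers on a Hölder algebra

Claude

*Autonomous unpublished manuscript*

**Abstract.** Duru, İlter and Kitover determined the commutant of multiplication by $t(1-t)$ on a Hölder algebra $A_\beta$. We prove their theorem from the definitions in about a page, without cutoff functions and without assuming that the commuting map is bounded. The same two lemmas give their finite-branch commutant theorem. Their spectral theorems then follow by a dimension count, which replaces both of their inverse constructions. For completeness we also derive their norm-closure theorems.

## 1. The theorem, previous work, and what is new

Fix $0<\beta<1$. For $f:[0,1]\to\mathbb C$ put
$$[f]=\sup_{s\ne t}\frac{|f(t)-f(s)|}{|t-s|^\beta},\qquad \|f\|=\|f\|_\infty+[f].$$
Let $V_{\delta,\kappa}(f)$ be the supremum of $\sum|f(b_j)-f(a_j)|$ over finite families of intervals $[a_j,b_j]$ with disjoint interiors, $\sum(b_j-a_j)\le\delta$ and $\sum(b_j-a_j)^\beta\le\kappa$. Define
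$$A=A_\beta=\{f:\ [f]<\infty,\ \lim_{\delta\downarrow0}V_{\delta,\kappa}(f)=0\text{ for all }\kappa>0\}.$$
This is a closed subspace of $C^\beta$, since $V_{\delta,\kappa}(f)\le V_{\delta,\kappa}(g)+\kappa[f-g]$.

Write $M_uf=uf$, $c=\frac12$, $(Rf)(t)=f(1-t)$ and $h(t)=\operatorname{sgn}(t-c)|t-c|^\beta$. For $v,b\in A$ with $b(c)=0$, put
$$T_{v,b}f=vf+\frac{b\,(Rf-f)}{h},$$
where the fraction is $0$ at $c$. Let $\mathscr C_\beta$ be the set of these maps.

**Theorem 1.** *Let $u(t)=t(1-t)$. The linear maps $T:A\to A$ commuting with $M_u$ are exactly the maps $T_{v,b}$. The coefficients are unique, namely $v=T1$ and $b=\frac12(vh-Th)$, and*
$$\|v\|\le\|T\|,\qquad \|b\|\le\|h\|\,\|T\|,\qquad \|T\|\le\|v\|+10[b].$$
*In particular $\{M_u\}'=\mathscr C_\beta$. Like every commutant, $\mathscr C_\beta$ is therefore a closed, unital, inverse-closed algebra.*

**Previous work.** For bounded $T$, this is the first main result of Duru, İlter and Kitover [1, Theorem 3.2, with the estimates of Theorem 3.1]. I know of no other proof. Their argument has four steps:

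1. Prove locality for functions vanishing near a fiber of $u$.
2. Bound a family of shrinking cutoffs uniformly in the Hölder norm (Lemma 2.1, described there as the key point).
3. Combine this bound with $\|T\|$ to get locality for functions vanishing on the fiber (Theorem 2.2).
4. Bound $T_{v,b}$ by a case analysis, with a separate check of the variation condition (Lemma 2.4).

For several branches, they run the locality argument again (Theorem 7.1). Their spectral results need two more quotient estimates (Lemmas 4.5 and 7.2) and two inverse constructions (Theorems 4.7 and 7.3).

**What is new.** The results are those of [1]. The proofs are simplified in three ways.

- Steps 1–3 are replaced by cutting a function in two along a level set of $u$ (Lemma 1). This needs no cutoff, no uniform estimate and no continuity of $T$.
- The three quotient estimates become one identity, with no case distinctions (Lemma 2).
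- Both inverse constructions are replaced by the fact that an injective endomorphism of a finite-dimensional space is onto.

Section 2 is the complete proof of Theorem 1. Section 3 proves the finite-branch commutant theorem and both spectral theorems. Section 4 derives the remaining main result of [1], on norm closures. No result of [1] is assumed, and I do not revisit its examples or auxiliary results.

**Credit.** The following come from [1]: the test functions $1$ and $h$, the idea of a logarithmically oscillating test function (Theorem 2.5 there), the branch model, localized approximate eigenvectors, and the plan of Section 4. The identity in Lemma 2 is a denominator-free form of an expansion in [1, Lemma 2.4].

Division by $u-\lambda$ is standard in automatic continuity [2, 5], and I claim no novelty for automatic boundedness. Splicing functions at a point is a familiar device for local operators on an interval; see [4]. The use of local seminorms in Lipschitz algebras goes back to Sherbert [6].

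## 2. Proof of Theorem 1

The definitions show at once that $R$ is an isometry of $A$ and that the following hold.

**(A)** Suppose $|f(t)-f(s)|\le\sum_{j=1}^m C_j|f_j(t)-f_j(s)|$ for all $s,t$, with $f_j\in A$. Then $f\in A$ and $[f]\le\sum C_j[f_j]$. Hence $A$ is a Banach algebra, and $\Phi\circ f\in A$ whenever $f\in A$ and $\Phi$ is Lipschitz on the range of $f$.

**(B)** Every absolutely continuous $\beta$-Hölder function lies in $A$. This includes Lipschitz functions, the functions $|t-x|^\beta$, and $h$, for which $[h]\le2$.

The function $x\mapsto x|x|^{i}=xe^{i\log|x|}$, with value $0$ at $0$, is Lipschitz on $\mathbb R$, since its derivative has modulus $\sqrt2$ for $x\neq0$. So $f|f|^i\in A$ for every real $f\in A$.

**Lemma 1 (cutting).** *Let $u\in A$ be real, and let $T:A\to A$ be a linear map commuting with $M_u$. Suppose $u$ is strictly monotone near $x\in(0,1)$. If $g\in A$ vanishes on $\{u=u(x)\}$, then $(Tg)(x)=0$.*

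*Proof.* Subtracting a constant, assume $u(x)=0$. Then $g=g_++g_-$, where $g_\pm=g\,\mathbf 1_{\{\pm u>0\}}$.

Every nonzero increment of $g_+$ over an interval is an increment of $g$ over a subinterval. Indeed, if $u>0$ at both ends, keep the interval. If $u>0$ at only one end, move the other end to a zero of $u$ in the interval. Hence $g_+\in A$.

If $u(s)=-\varepsilon<0$, then
$$g_+=(u+\varepsilon)k,\qquad k=\frac{g_+}{|u|+\varepsilon}\in A,$$
so $(Tg_+)(s)=(u(s)+\varepsilon)(Tk)(s)=0$. Such points $s$ accumulate at $x$, and $Tg_+$ is a continuous function. Thus $(Tg_+)(x)=0$. Replacing $u$ by $-u$ gives $(Tg_-)(x)=0$. ∎

**Lemma 2 (quotients).** *Let $f,g,d\in A$ with $|f|\le K_1|d|$ and $|g|\le K_2|d|$. Then $fg/d$, taken to be $0$ where $d=0$, lies in $A$, and*
$$[fg/d]\le K_1[g]+K_2[f]+K_1K_2[d].$$

*Proof.* Write $f=pd$ and $g=qd$ with $|p|\le K_1$ and $|q|\le K_2$. The quotient is $F=pqd$. With subscripts denoting evaluation,
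$$F_t-F_s=p_t(g_t-g_s)+q_s(f_t-f_s)-p_tq_s(d_t-d_s)$$
for all $s,t$. Apply (A). ∎

**Proof of Theorem 1.** If $b,g\in A$ vanish at $c$, then $|b|\le[b]|h|$ and $|g|\le[g]|h|$. By Lemma 2, $bg/h\in A$ and $\|bg/h\|\le5[b][g]$. Taking $g=Rf-f$ shows that $T_{v,b}$ acts on $A$ with norm at most $\|v\|+10[b]$. It commutes with $M_u$ because $Ru=u$. The identities $T_{v,b}1=v$ and $T_{v,b}h=vh-2b$ give uniqueness and the other two estimates.

Conversely, let $T$ commute with $M_u$. Put $v=T1$ and $b=\frac12(vh-Th)$. Fix $f\in A$ and $x\notin\{0,c,1\}$, and let
$$\alpha=\frac{f(x)+f(1-x)}2,\qquad \gamma=\frac{f(x)-f(1-x)}{2h(x)}.$$
Then $f-\alpha-\gamma h$ vanishes on the fiber $\{x,1-x\}$. By Lemma 1,
$$(Tf)(x)=\alpha v(x)+\gamma(Th)(x)=v(x)f(x)+\frac{b(x)}{h(x)}\bigl(f(1-x)-f(x)\bigr).\tag{1}$$

For the function $f=h|h|^i$, which satisfies $Rf=-f$, this reads $vf-Tf=2b|h|^i$ off $\{0,c,1\}$. The left side is continuous at $c$, while $|h|^i$ has no limit there. Hence $b(c)=0$.

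Now, for every $f\in A$, the functions $Tf$ and $T_{v,b}f$ are continuous and by (1) agree off three points. So $T=T_{v,b}$. ∎

## 3. Finitely many branches, and spectra

### The setting

Let $0=s_0<\dots<s_n=1$. Let $\pi:[0,1]\to[0,1]$ restrict to a bi-Lipschitz map of each $[s_{j-1},s_j]$ onto $[0,1]$, with inverse $\tau_j$. We take
$$u=\theta\circ\pi,\qquad \theta:[0,1]\to\mathbb R\ \text{ Lipschitz and strictly monotone.}$$
The choice $\theta(y)=y$ gives the finite-branch multipliers of [1]. The choice $\pi(t)=1-|2t-1|$, $\theta(y)=y(2-y)/4$ gives $u=t(1-t)$. So one argument covers both.

For $z\in\mathbb C^n$ and $1\le j<n$, put $\ell_jz=z_j-z_{j+1}$. For $e\in\{0,1\}$, let $W_e$ be the common kernel of those $\ell_j$ with $\pi(s_j)=e$. Let $P_e$ be the orthogonal projection onto $W_e$, and $Q_e=I-P_e$. Norms and seminorms of vectors and matrices are maxima over entries.

The map $Uf=(f\circ\tau_j)_{j=1}^n$ is an isomorphism of $A$ onto
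$$X=\{F\in A^n:\ F(0)\in W_0,\ F(1)\in W_1\}.$$
Indeed, a monotone Lipschitz map preserves disjointness of interiors of intervals and stretches lengths by a bounded factor. So composition with it is bounded on $A$. Let $\pi_j$ be the restriction of $\pi$ to $[s_{j-1},s_j]$, extended continuously by constants. Then
$$U^{-1}F=\sum_{j=1}^nF_j\circ\pi_j-\sum_{j=1}^{n-1}F_j(\pi(s_j)),$$
because the right side equals $F_k\circ\pi$ on the $k$th branch.

Put $A_0=\{f\in A:f(0)=f(1)=0\}$ and $X_0=A_0^n$. Fix Lipschitz functions $\chi_e$ equal to $1$ near $e$ and to $0$ near $1-e$. We have a topological direct sum
$$X=X_0\oplus\Lambda,\qquad \Lambda=\chi_0W_0+\chi_1W_1,\qquad \dim\Lambda<\infty.$$

We identify functions on $(0,1)$ with their continuous extensions when these exist. Let $w(y)=\min(y,1-y)^\beta\in A_0$. Every $f\in A_0$ satisfies $|f|\le[f]w$, so Lemma 2 gives
$$fg/w\in A_0,\qquad \|fg/w\|\le4[f][g]\qquad(f,g\in A_0).\tag{2}$$
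Consequently
$$\mathcal S:=\{a:(0,1)\to\mathbb C:\ wa\in A_0\}=\{a:\ aA_0\subset A_0\}$$
is a unital algebra of bounded functions. If $a\in\mathcal S$ and $\inf|a|>0$, then $w/a=w\cdot w/(wa)\in A_0$ by Lemma 2. Thus $1/a\in\mathcal S$.

We write $\sigma_{\rm ap}$ for the approximate point spectrum. The sets $\sigma_{\rm usf}(T)$ and $\sigma_{\rm ess}(T)$ consist of those $\lambda$ for which $T-\lambda$ is not upper semi-Fredholm, respectively not Fredholm.

### The theorem

**Theorem 2** (cf. [1, Theorems 4.7, 7.1, 7.3 and Corollaries 4.8, 7.4]).

*(a) The linear maps on $A$ commuting with $M_u$ are exactly the maps $T=U^{-1}T_BU$, where $T_BF=BF$ on $(0,1)$ and*
$$B\in M_n(\mathcal S),\qquad B\Lambda\subset X.\tag{3}$$
*The symbol $B$ is unique, and $T$ is bounded.*

*(b) For every such $T$,*
$$\sigma_{\rm ap}(T)=\sigma_{\rm usf}(T)=\sigma_{\rm ess}(T)=\sigma(T)=\Sigma:=\overline{\bigcup_{0<y<1}\sigma(B(y))}.$$
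*Each of invertibility, Fredholmness and upper semi-Fredholmness of $T$ is equivalent to $\inf|\det B|>0$. The inverse then has symbol $B^{-1}$.*

In [1], condition (3) is written as follows, for $e=0,1$.

- (C1) $B$ belongs locally to $M_n(A)$ on $(0,1)$.
- (C2) $\chi_eBP_e\in M_n(A)$, and its value at $e$ has range in $W_e$.
- (C3) $\chi_e|y-e|^\beta BQ_e\in M_n(A)$, and its value at $e$ is $0$.

Condition (C2) says exactly that $B\Lambda\subset X$. It implies that $wBP_e$ belongs to $M_n(A)$ near $e$ and vanishes at $e$. Membership in $A$ is a local property, by a Lipschitz partition of unity. So, given (C2), conditions (C1) and (C3) say exactly that $wB\in M_n(A_0)$.

*Proof of (a).* Suppose (3) holds. Then $T_B$ is bounded on $X_0$ by (2), and it maps the finite-dimensional space $\Lambda$ into $X$. So it is bounded on $X$. It commutes with $UM_uU^{-1}$, which is multiplication by the scalar function $\theta$.

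Conversely, let $T$ commute with $M_u$ and put $\widetilde T=UTU^{-1}$. For $0<y<1$, Lemma 1 at the points $\tau_j(y)$ shows that $F(y)=0$ implies $(\widetilde TF)(y)=0$. The functions $wz$, $z\in\mathbb C^n$, lie in $X$ and take every value at $y$. Hence $(\widetilde TF)(y)=B(y)F(y)$ for a unique matrix $B(y)$.

Clearly $B\Lambda\subset X$. Both $wBz=\widetilde T(wz)$ and $w^i\,wBz=\widetilde T(w^{1+i}z)$ lie in $X$. Since $w^i$ has no limit at either endpoint, $wBz$ vanishes at both. So $B\in M_n(\mathcal S)$. ∎

For (b) we use two standard facts. First, upper semi-Fredholm operators form an open set [3, Chapter IV, §5], so $\sigma_{\rm usf}$ is closed. Second, if $S$ is upper semi-Fredholm, every bounded sequence with $SF_k\to0$ has a convergent subsequence. This holds because $S$ is bounded below on a closed complement of its finite-dimensional kernel.

We also use the bumps
$$\varphi_{x,r}(t)=\max(0,\,r^\beta-|t-x|^\beta),$$
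supported in $I(x,r)=[x-r,x+r]\cap[0,1]$. They satisfy $0\le\varphi_{x,r}\le r^\beta$ and $[\varphi_{x,r}]\le1$. Write $[g]_I$ for the Hölder seminorm on $I$. Then
$$[\varphi_{x,r}\,g]\le2r^\beta[g]_{I(x,r)}\qquad\text{whenever }g(x)=0.\tag{4}$$
On $I=I(x,r)$ this is the product rule, since $|g|\le r^\beta[g]_I$ there. It extends to $[0,1]$ because $\varphi_{x,r}g$ is unchanged by composition with the nearest-point map onto $I$.

*Proof of (b).* Suppose $\inf|\det B|>0$. By Cramer's rule $B^{-1}\in M_n(\mathcal S)$, so $T_BX_0=X_0$. Also $T_B$ is injective on $X$, since every $B(y)$ is injective. Therefore the induced map on $X/X_0$ is injective. This space is finite-dimensional, so the induced map is onto, and hence so is $T_B$. Thus $T_B$ is invertible, and its inverse is multiplication by $B^{-1}$.

Since $|\det(B-\lambda)|\ge\operatorname{dist}(\lambda,\Sigma)^n$, applying this to $T-\lambda$ gives $\sigma(T)\subset\Sigma$.

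Now let $B(x)z=\lambda z$ with $0<x<1$ and $z\ne0$. Put $F_r=\varphi_{x,r}wz$ and $G=(T_B-\lambda)(wz)$. Since $G(x)=0$, (4) gives
$$(T_B-\lambda)F_r=\varphi_{x,r}G\to0\quad\text{in }X\qquad(r\downarrow0).$$
The $F_r$ are bounded in $X$ and tend to $0$ uniformly. Comparing their values at $x$ and $x+r$ gives $[F_r]\ge w(x)|z|$. So $(F_{1/k})$ has no norm-convergent subsequence, and $\lambda\in\sigma_{\rm usf}(T)$. Taking closures,
$$\Sigma\subset\sigma_{\rm usf}(T)\subset\sigma_{\rm ap}(T)\cap\sigma_{\rm ess}(T),\qquad \sigma_{\rm ap}(T)\cup\sigma_{\rm ess}(T)\subset\sigma(T)\subset\Sigma.$$
The remaining assertions follow by taking $\lambda=0$. ∎

For $u=t(1-t)$, $T=T_{v,b}$ and $a=b/h$, the symbol is
$$B(2t)=\begin{pmatrix}v(t)-a(t)&a(t)\\ a(1-t)&v(1-t)-a(1-t)\end{pmatrix},\qquad 0<t<c.$$
This matrix is continuous at $t=0$, so including $t=0$ changes neither $\Sigma$ nor $\inf|\det B|$. This gives the formulation in [1, Theorem 4.7 and Corollary 4.8].

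## 4. Norm closures

This section follows the plan of [1], with (4) as the only cutoff estimate.

Put $\rho_x(f)=\lim_{r\downarrow0}[f]_{I(x,r)}$. If $f,g\in A$ vanish at $x$, then $[fg]_{I(x,r)}\le2r^\beta[f][g]$, so
$$\rho_x(fg)=0.\tag{5}$$

The regular operators in the two settings are
$$\mathscr D_\beta=\{M_p+M_qR:\ p,q\in A\},\qquad \mathscr R=\Bigl\{f\mapsto vf+\sum_{k=1}^np_k\cdot(f\circ\tau_k\circ\pi):\ v,p_k\in A\Bigr\}.$$
Let $J_\beta$ be the norm closure of $\mathscr D_\beta$. Let $\mathcal L_e$ be the space of matrices $L=LQ_e$ with $\ell_jL\in\mathbb C\ell_j$ whenever $\pi(s_j)=e$. The defects of [1] are
$$\Omega(b)=\min_{L\in\mathbb C}\rho_c(b-Lh),\qquad \Omega_e(B)=\min_{L\in\mathcal L_e}\rho_e\bigl(w(BQ_e-L)\bigr).$$
Each is a distance to a finite-dimensional subspace of a seminormed space. So the minima exist and the defects are seminorms.

**Theorem 3** (cf. [1, Theorems 3.5, 3.8, 6.6, 6.11]).

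*(a) $\Omega(b)/\|h\|\le\operatorname{dist}(T_{v,b},\mathscr D_\beta)\le20\,\Omega(b)$. Hence $J_\beta=\{T_{v,b}:\Omega(b)=0\}$.*

*(b) $\mathscr D_\beta\ne J_\beta$, and $\mathscr C_\beta/J_\beta$ contains a complemented copy of $\ell^\infty/c_0$.*

*(c) In Theorem 2, $\operatorname{dist}(T,\mathscr R)$ is comparable to $\max_e\Omega_e(B)$, with constants independent of $T$. Hence $\overline{\mathscr R}$ consists of the commuting operators with $\Omega_0(B)=\Omega_1(B)=0$.*

*Proof.* (a) Since $M_p+M_qR=T_{p+q,qh}$, we have $T_{v,b}\in\mathscr D_\beta$ exactly when $b\in hA$. By (5) with $L=q(c)$, $\Omega(qh)=0$. So the seminorm $T_{v,b}\mapsto\Omega(b)$ vanishes on $\mathscr D_\beta$. It is at most $\|b\|\le\|h\|\|T_{v,b}\|$, which gives the lower bound.

Choose a minimizing $L$, and put $d=b-Lh$ and $b_r=r^{-\beta}\varphi_{c,r}d$. By Lemma 2 and (A),
$$b-b_r=h\left(L+\frac{|h|d/h}{\max(|h|,r^\beta)}\right)\in hA.$$
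By Theorem 1 and (4), the distance is at most $\|T_{0,b_r}\|\le20[d]_{I(c,r)}$. Let $r\downarrow0$.

(b) The function $x|x|^{1/2}$ is $C^1$ with derivative $0$ at $0$. So $b=h|h|^{1/2}$ lies in $A$ and has $\rho_c(b)=0$. But $b/h=|t-c|^{\beta/2}\notin A$. Hence $\mathscr D_\beta\ne J_\beta$.

For $k\ge1$ let $t_k=c+4^{-k}$ and $r_k=16^{-k}$. For $\alpha\in\ell^\infty$ put $b_\alpha=\sum\alpha_k\varphi_{t_k,r_k}$. These bumps have disjoint supports and summable total variations, so $b_\alpha$ is absolutely continuous. At most two bumps contribute to any increment. Hence $b_\alpha\in A$, $b_\alpha(c)=0$ and $\Omega(b_\alpha)\le2\limsup|\alpha_k|$.

Put $(Sb)_k=r_k^{-\beta}\bigl(b(t_k)-b(t_k+r_k)\bigr)$, so that $Sb_\alpha=\alpha$. The mean value theorem gives $|(Sh)_k|\le4^{-k(1-\beta)}\to0$. Therefore $\limsup|(Sb)_k|\le\Omega(b)$.

By (a), the maps $\alpha\mapsto T_{0,b_\alpha}$ and $T_{v,b}\mapsto Sb$ induce bounded maps
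$$\ell^\infty/c_0\longrightarrow\mathscr C_\beta/J_\beta\longrightarrow\ell^\infty/c_0$$
whose composition is the identity.

(c) The symbols of operators in $\mathscr R$ are the sums of $\operatorname{diag}(Uv)$ and a matrix with arbitrary columns $Up_k\in X$. At $e=\pi(s_j)$ we have $\ell_j\operatorname{diag}(Uv)(e)=v(s_j)\ell_j$, and the values $v(s_j)$ can be prescribed freely. So the regular symbols are exactly the matrices
$$D\in M_n(A)\quad\text{with}\quad \ell_jD(\pi(s_j))\in\mathbb C\ell_j\quad(1\le j<n).\tag{6}$$

For such $D$ we have $D(e)Q_e\in\mathcal L_e$, because $\ell_jQ_e=\ell_j$ when $\pi(s_j)=e$. Thus $\Omega_e(D)=0$ by (5). Testing on the functions $wz$ gives $\Omega_e(B)\le C\|T_B\|$. This proves the lower bound.

For the upper bound, choose minimizers $L_e$ and put $G_e=w(BQ_e-L_e)\in M_n(A_0)$. For small $r$ let
$$E=\sum_{e=0,1}r^{-\beta}\varphi_{e,r}\,(BQ_e-L_e)\in M_n(\mathcal S).$$
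Near $e$, each element of $\Lambda$ is a constant vector in $W_e$. Hence $E\Lambda=0$. By (2) and (4),
$$\|T_E\|\le C[wE]\le2C\sum_e[G_e]_{I(e,r)}.$$

The matrix $D=B-E$ belongs locally to $M_n(A)$ on $(0,1)$. On $I(e,r)$ it equals $BP_e+L_e+r^{-\beta}G_e$. By (C2), $D\in M_n(A)$ and $\ell_jD(e)=\ell_jL_e\in\mathbb C\ell_j$ whenever $\pi(s_j)=e$. So $D$ satisfies (6). Letting $r\downarrow0$ gives the upper bound.

The descriptions of the closures in (a) and (c) follow because commutants are norm closed. ∎
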